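\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Locked Polyomino Tilings with Large Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tiling of a grid by $t$-ominoes is \emph{locked} if no two of its tiles can be replaced by a different pair of $t$-ominoes, even though other tilings exist. The ReCom Markov chain used in redistricting cannot leave such a state. On finite unweighted grids, locked tilings were known only for $3\le t\le 6$. Tucker-Foltz conjectured that they exist for only finitely many $t$, and that ReCom is irreducible when a large square grid is divided into a fixed number of districts. We disprove both conjectures.

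For every sufficiently large $t$, we construct a locked $t$-omino tiling of every grid that has both sides at least $\sqrt t$ and area $kt$ with $k\ge7$. Six tiles suffice when $t$ is odd. We also prove that five or fewer tiles never suffice. For large $t$, this decides existence on all such grids except when $k=6$ and $t$ is even.
\end{abstract}

\section{Introduction}

A redistricting plan is commonly modeled as a partition of a planar graph into connected parts of equal population. The \emph{ReCom} chain \cite{ReCom} samples plans by repeatedly merging two adjacent parts and dividing their union again. Before asking how fast this chain mixes, one would like to know whether it can reach every plan.

The standard test case is the $m\times n$ grid graph $G(m,n)$, whose vertices we call \emph{cells}. A \emph{$t$-omino} is a connected set of $t$ cells, possibly with holes. The \emph{metagraph} $\M(G,t)$ has a vertex for each tiling of $G$ by $t$-ominoes, and two tilings are adjacent if they differ in exactly two tiles. A tiling is \emph{locked} if it is an isolated vertex of $\M(G,t)$ and is not the only vertex.

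Tucker-Foltz \cite{TF} asked which grids and tile sizes admit locked tilings. He found examples for $t=3,4,5,6$ and gave a computer-assisted proof that none exist for $t=7$. His examples with larger tiles require a torus, an infinite grid, or cells of weight 2. For ordinary grids he proposed the following.

\begin{conjecture}[\cite{TF}, Conjecture 1.2]\label{cnjK}
Fix $k$. If $n$ is large enough and $k\mid n^2$, then $\M(G(n,n),n^2/k)$ is connected.
\end{conjecture}

\begin{conjecture}[\cite{TF}, Section 1]\label{cnjT}
Only finitely many $t$ admit a locked $t$-omino tiling of a finite grid.
\end{conjecture}

We show that for large tiles, locked tilings exist on nearly every grid.

\begin{theorem}\label{thmMain}
There is a constant $t_0$ such that the following holds whenever $t\ge t_0$, $m,n\ge\sqrt t$, and $mn=kt$ for an integer $k$.
\begin{enumerate}
\item[(a)] If $k\ge7$, or if $k=6$ and $t$ is odd, then $G(m,n)$ has a locked $t$-omino tiling.
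\item[(b)] If $k\le5$, then $G(m,n)$ has no locked $t$-omino tiling.
\end{enumerate}
\end{theorem}

\begin{corollary}
Conjecture \ref{cnjK} fails for every $k\ge7$, and for each such $k$ it fails for all large $n$ with $k\mid n^2$. Conjecture \ref{cnjT} also fails: every $t\ge t_0$ admits locked tilings of arbitrarily large square grids.
\end{corollary}

\begin{table}[H]\centering
\begin{tabular}{r|l}
Number of tiles $k$ & Locked tilings for large $t$ and $m,n\ge\sqrt t$\\\hline
$k\le5$ & Never exist\\
$k=6$, $t$ odd & Always exist\\
$k=6$, $t$ even & Open\\
$k\ge7$ & Always exist
\end{tabular}
\caption{Summary of results. On square grids, $k=6$ forces $t$ to be even.}
\end{table}

Each of our tiles consists of two or three large \emph{rooms} joined by a \emph{wall} one cell thick. Every room is surrounded by the wall of another tile. Breaking that wall would cut off more cells than the room could give in exchange. The rooms take the place of the vertex weights in \cite{TF}, and they can be reshaped to fit any grid.

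Section \ref{secRigid} gives a criterion under which two tiles cannot be recombined. Section \ref{secTracks} converts a planar diagram of walls and rooms into a tiling, with exact control over all sizes. Section \ref{secFew} applies this to the dodecahedron to obtain tilings with 6 to 13 tiles, and Section \ref{secMany} assembles these to prove part (a). Section \ref{secFive} proves part (b). No step uses a computer.

\subsection{Related Work on Locked Partitions}

The closest earlier result is the six-tile locked tiling of a grid with weights 1 and 2 in \cite[Section 6]{TF}. We borrow two ideas from it. The first is to let six tiles touch like the faces of a cube. The second is to lock a pair of tiles by attaching two pieces that are too heavy to share a tile.

Emre, Jerison, and Veomett \cite{EJV} use the same pattern to lock six districts on certain triangulations of bounded degree. Three of their districts contain solid regions, which cover a quarter of the graph. They ask whether this fraction can be increased and whether fewer than six districts can be locked. On the square grid, our rooms cover all but a vanishing fraction of the cells, and Theorem \ref{thmMain}(b) rules out fewer than six tiles. On specially designed graphs, three parts can be locked \cite{GPR}.

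Positive results are known when the rules are relaxed. Three districts whose sizes may vary by one are connected under recombination on the triangular lattice \cite{Cannon} and on rectangular grids \cite{Sosa}. Recombination also connects area-preserving subdivisions of a polygon \cite{Polygon}.

The diagrams in Section \ref{secTracks} are modeled on Thurston's train tracks \cite{PH}. Drawings with prescribed face areas are familiar from the study of rectilinear cartograms \cite{Cartogram}. We prove what we need about both.

\section{Rigid Pairs}\label{secRigid}

Two disjoint $t$-ominoes $A,B$ form a \emph{rigid pair} if $A\cup B$ has no other partition into two $t$-ominoes. A tiling is isolated in the metagraph exactly when all its pairs are rigid. In any other partition, both parts would meet both $A$ and $B$. So a pair joined by at most one edge is rigid. The following lemma handles every other pair in our construction.

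\begin{lemma}\label{lemRigid}
Let $A,B$ be disjoint $t$-ominoes, and let $Z=p_1\cdots p_r\,q_s\cdots q_1$ be a cycle of the grid with all $p_i\in A$ and all $q_j\in B$. Suppose that
\begin{itemize}
\item every cell inside $Z$ belongs to $A$;
\item no edge outside $Z$ joins two cells of $Z$;
\item each component of the part of $A\cup B$ outside $Z$ is adjacent to only one cell of $Z$.
\end{itemize}
Let $I$ be the number of cells inside $Z$. For $v\in Z$, let $w(v)$ count $v$ together with the outside components attached to it. If
\begin{equation}\label{eqRigid}
w(p_1)+w(q_1)>t\qquad\text{and}\qquad w(q_s)>I,
\end{equation}
then $A,B$ is a rigid pair.
\end{lemma}

\begin{proof}
Let $A',B'$ partition $A\cup B$ into $t$-ominoes. An outside component lies in the same original tile as its cell of attachment, so it has fewer than $t$ cells. It therefore stays with that cell in the new partition. Hence $A'$ and $B'$ are connected within the closed disc bounded by $Z$, and by planarity each meets $Z$ in an interval.

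The first inequality separates $p_1$ from $q_1$, say $p_1\in A'$ and $q_1\in B'$. If $q_s\in A'$, then $A'$ contains $p_1,\dots,p_r,q_s$, so $|A'|\ge t-I+w(q_s)>t$. Thus $q_s\in B'$. Then $B'$ contains $q_1,\dots,q_s$ and hence all of $B$.
\end{proof}

\section{Tilings from Tracks}\label{secTracks}

A \emph{track} is a connected plane graph, with loops allowed, in which each edge has a positive integer \emph{width}. An edge of width $w$ stands for $w$ parallel \emph{strands}. Strands are joined without crossings at vertices of three kinds.
\begin{itemize}
\item A \emph{switch} has widths $a+b$, $b+c$, $c+a$, where $a,b,c\ge0$. Its three pairs of edges are joined by $a$, $b$, and $c$ strands.
\item A \emph{door} has widths $a$, $b$, $a+b+1$. The strands of the first two edges continue into the third. The one remaining strand ends by opening into the face between the first two edges.
\item A \emph{fork} has widths $2g,2g+1,2g+1,2g+1$. Each two consecutive edges are joined by $g$ strands, and the middle strands of the three odd edges are joined to each other.
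\end{itemize}
We require the outer face to be bounded by three edges of width 1, meeting at switches with widths $2,1,1$. All other edges are \emph{inner}. The bounded faces are \emph{rooms}, and each must have exactly one door opening into it. A maximal connected union of strands is a \emph{wall}. A wall together with the rooms it opens into is a \emph{tile}.

\begin{figure}[H]
\begin{verbatim}
    . . . . . .      a a a a a a a a      . . . A C . .
    A A A A A A      B B B A B B B B      A A A A C C C
    B B B C C C      . . B A B C C C      N N N N N N N
    . . B C . .      . . B A B C . .      B B B N B B B
    . . B C . .      . . B A B C . .      . . B N B . .
      switch              door                fork
\end{verbatim}
\caption{\label{figVertices}The three kinds of vertex in the grid. Capital letters are walls, \texttt{a} is a room of tile $A$, and dots are other rooms. Larger widths add further nested or parallel strands.}
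\end{figure}

We place tracks in slightly irregular rectangles. A \emph{box} is a region bounded by four lattice paths, its \emph{sides}, each within distance 200 of the corresponding side of a rectangle whose dimensions are at least $\sqrt t$. Each side is straight except for at most two \emph{steps}. A step is a monotone staircase that advances at most one unit along the side. Steps must be at distance at least 5 from each other and from the four corners.

A \emph{layout} of a track partitions a box into strands, which are paths of cells, and rooms, which are connected sets of cells. The strands of an edge run side by side without gaps, and vertices look as in Figure \ref{figVertices}. The cells touching the boundary of the box form the three outer strands, and the three outer vertices lie on different sides. There are no adjacencies other than those prescribed by the track.

One feature of Figure \ref{figVertices} is used repeatedly. At a switch with $a,b,c\ge1$, the three innermost walls meet in a $2\times2$ square. Two of them have one cell in this square, and the third has two consecutive cells.

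\begin{lemma}\label{lemLayout}
Fix a track and positive numbers $\rho(R)$, one for each room, with sum 1. For large $t$, every box with $M\le13t$ cells has a layout in which each strand has $O(\sqrt t)$ cells and each room $R$ has $\rho(R)M+O(\sqrt t)$ cells. The layout can be adjusted in two stages without changing anything near a vertex.
\begin{enumerate}
\item[(i)] The strands of each inner edge can all be lengthened by any common even number up to $t^{2/3}$. Room sizes change by $O(t^{2/3})$.
\item[(ii)] The room sizes can then be changed by any integers of absolute value at most $t^{3/4}$ that sum to zero, with all strand lengths unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the track in the unit square with axis-parallel polygonal edges. Put the outer edges on the boundary and the outer vertices on three different sides, give the vertices the shapes in Figure \ref{figVertices}, and give every inner edge a left bend and a right bend.

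An edge can be pushed into an adjacent room as a finger that swells to take any fraction less than 1 of that room's area. Do this along a spanning tree of the adjacency graph of the rooms. First move almost all the area into the root, and then hand it back out so that each room $R$ has area exactly $\rho(R)$. Fix the resulting drawing.

Stretch the drawing to the rectangle of the box, whose dimensions lie between $\sqrt t$ and $14\sqrt t$. Round it to the lattice and thicken each inner edge into its strands. Let the outer strands follow the boundary of the box, shifting the outer vertices by $O(1)$ to avoid steps. Distinct features of the drawing are $\Omega(\sqrt t)$ apart, so this is a layout with the stated sizes. Each inner edge has private squares of side $\Omega(\sqrt t)$ around a straight piece, a left bend, and a right bend.

For (i), insert $\lfloor t^{1/4}\rfloor$ well-separated rectangular detours of constant size along the straight piece. We regard these as part of the initial layout. Raising a detour by one unit adds two cells to every strand and changes room sizes by $O(1)$. Each detour can be raised $\Omega(\sqrt t)$ times, which is more than enough.

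For (ii), note that the strands at a bend are diagonal translates of an L-shaped path. Replace the L by any monotone lattice path with the same endpoints, and use its translates instead. Lengths are unchanged, and the cells of a Young diagram pass from the room inside the bend to the room outside. With the two bends we can thus move any number of cells, up to $\Omega(t)$, across the edge in either direction. Apply this along a spanning tree of the rooms.
\end{proof}

\section{Tilings with Six to Thirteen Tiles}\label{secFew}

\begin{proposition}\label{propBox}
There is a constant $C$ such that the following holds for every fixed $\Lambda\ge C$ and all large $t$. Let $7\le k\le13$, or let $k=6$ with $t$ odd. Then every box with $kt$ cells has a $t$-omino tiling in which all pairs are rigid.

Moreover, the cells touching the boundary form three paths, which lie in different tiles and meet one another on three different sides. Each of these tiles consists of its path and two pieces hanging from the ends of the path. The sizes of the pieces are within $C\sqrt t$ of $t/2-\Lambda\sqrt t$ and $t/2+\Lambda\sqrt t$.
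\end{proposition}

We first describe the track and then choose the sizes.

\subsection{The Dodecahedral Track}

Name the faces of a cube $x,\bar x,y,\bar y,z,\bar z$, and name its vertices by triples such as $x\bar yz$. A vertex is \emph{even} or \emph{odd} according to its number of bars.

Build a dodecahedron in the usual way by placing a roof on each face. The \emph{ridges} over $z,\bar z$ run between the faces $y,\bar y$. Those over $y,\bar y$ run between $x,\bar x$, and those over $x,\bar x$ run between $z,\bar z$. Write $[pq]$ for the end of the ridge over $p$ that is nearest to $q$. It is joined to the two cube vertices lying on both $p$ and $q$, one even and one odd. The edges of the cube itself are discarded.

Give width 1 to the ridges, width 2 to the edges at odd vertices, and width 4 to the edges at even vertices. The cube vertices are switches and the ridge ends are doors. At a ridge end, number the strands of the widest edge $1,2,3,4$. Strand 1 continues into the ridge, strand 2 opens into a room, and strands 3 and 4 continue into the edge of width 2, keeping their numbers.

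This structure is preserved by the twelve rotations generated by the shift $x\to y\to z\to x$ and by changing the bars on two letters. By the threefold symmetry at a cube vertex, an even vertex joins strands 1 to 4 and 2 to 3, and an odd vertex joins strands 3 to 4. The wall that starts at the door $[zy]$ therefore runs
\[
[zy]\xrightarrow{2}xyz\xrightarrow{3}[xz]\xrightarrow{3}x\bar yz\xrightarrow{4}[\bar yx]\xrightarrow{4}x\bar y\bar z\xrightarrow{1}[x\bar z].
\]
It then crosses the ridge over $x$ and continues symmetrically to the door $[\bar z\bar y]$. So there are six \emph{cube tiles}, each a path with a room at either end. We name each after the face whose ridge it uses. By symmetry, the wall of $z$ contains the stretch
\[
x\bar yz\xrightarrow{4}[xz]\xrightarrow{4}xyz\xrightarrow{1}[zy]\xrightarrow{\rm ridge}[z\bar y]\xrightarrow{1}\bar x\bar yz\xrightarrow{4}[\bar xz]\xrightarrow{4}\bar xyz\xrightarrow{3}[zy]\xrightarrow{3}xyz.
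\]
This stretch starts at $x\bar yz$, follows the wall of $x$ to the door $[zy]$, goes once around the room behind that door, and returns along the other side of the door strand to $xyz$. We call this curve of contact an \emph{interface}. We say that $x$ is the \emph{owner} of the room and $z$ is its \emph{wrapper}, and we write $x\to z$.

The twelve rotated copies of this interface account for every side of a room and every pair of consecutive strands. Hence two cube tiles touch exactly when their faces share an edge of the cube. They then have a single interface, whose ends are at the two endpoints of that edge. Ignoring bars, the arrows are $x\to z\to y\to x$.

At each cube vertex, label the three tiles so that $A_1\to A_2\to A_3\to A_1$. Let $R_i$ be the room of $A_i$ wrapped by $A_{i+1}$, and let $E_i$ be the edge along which their interface reaches its end at this vertex. Indices are taken modulo 3. The wall of $A_{i+1}$ passes directly from the interface around $R_i$ to the interface leading to $R_{i+1}$.

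We now modify $k-5$ of the cube vertices.

\medskip\noindent\textbf{The outer face.} Replace the odd vertex $\bar x\bar y\bar z$ by a triangle of edges of width 1, and make this triangle the outer face.

\medskip\noindent\textbf{Extra tiles.} Choose $k-6$ of the other seven cube vertices, including $xyz$ if $k\ge7$. Replace each chosen vertex, whose edges have width $2g$, by the gadget in Figure \ref{figExtra}. The old walls still pass between the same edges, now with a detour. The middle strands form a new tile $N$ with three rooms. The room $N_i$ is wrapped by $A_i$, and $N$ touches only $A_1,A_2,A_3$. Its three interfaces have ends at $f$ and $u$, at $u$ and $u'$, and at $f$ and $u'$, respectively.

\begin{figure}[H]
\begin{verbatim}
                      (N1)   E3   (N3)
                        |     |     |
                E1 -----u-----f-----u'----- E2
                              |
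                             (N2)
\end{verbatim}
\caption{\label{figExtra}Adding a tile. Here $u,u'$ are switches and $f$ is a fork. Each $(N_i)$ is a door carrying a loop of width $g$ that encloses the room $N_i$. The other five new edges have width $2g+1$.}
\end{figure}

In any layout, each interface has the form required by Lemma \ref{lemRigid}. The wrapper is $B$, and $q_1\cdots q_s$ is its wall along the interface. The path $p_1\cdots p_r$ is the owner's wall between the two ends of the interface. The inside of $Z$ consists of the room and the part of the wall leading from this path to the room. It remains to arrange that every tile has $t$ cells and that \eqref{eqRigid} holds.

\subsection{Surpluses and Parity}

Consider an interface $A\to B$ between cube tiles, with room $R$, and one of its ends. Let $\alpha\in A$ and $\beta\in B$ be the last two adjacent cells at that end. Define
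\begin{itemize}
\item $e$, the number of cells of $A$ strictly beyond $\alpha$ in the direction of $R$;
\item $c$, the number of cells of $B$ from $\beta$ onward, going away from the interface.
\end{itemize}
We call $h=c-e$ the \emph{surplus} at this end.

Put $p_1,q_1$ at the odd end. Once both tiles have $t$ cells, we have $w(p_1)=t-e$ and $w(q_1)=c$ there. At the even end we have $I=e$ and $w(q_s)=c$. So \eqref{eqRigid} says exactly that both surpluses are positive.

At a cube vertex, modified or not, write $e_i,c_i,h_i$ for the values belonging to $R_i$. Let $d_i$ be the number of cells of $A_i$ from its last cell in one interface to its last cell in the other, inclusive. Then $c_i=e_{i+1}+d_{i+1}$, so
\begin{equation}\label{eqSum}
h_i=e_{i+1}-e_i+d_{i+1},\qquad h_1+h_2+h_3=d_1+d_2+d_3.
\end{equation}
The sum is $1+1+2=4$ at an unmodified vertex. At a modified vertex it is $\Theta(\sqrt t)$, and in particular at least 5.

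Color the cells 0 and 1 like a chessboard. For a room $R$, let $\psi(R)\in\mathbb Z/2$ be $|R|$ plus the color of the wall cell at its door. Colors alternate along a wall, and $\alpha,\beta$ have different colors. Therefore
\begin{equation}\label{eqParity}
h_i\equiv\psi(R_i)+\psi(R_{i+1}),\qquad |A|\equiv\psi(R)+\psi(R^*)+1\pmod 2,
\end{equation}
where $A$ is a cube tile with rooms $R$ and $R^*$. We prescribe $\psi$ on the rooms of the cube tiles as follows.
\begin{itemize}
\item If $t$ is odd, $\psi(R)=1$ exactly when the owner of $R$ is $x$ or $\bar x$.
\item If $t$ is even, $\psi(R)=1$ exactly when the wrapper of $R$ is barred.
\end{itemize}
In both cases \eqref{eqParity} gives $|A|\equiv t$. Also, $\psi$ is not constant on $R_1,R_2,R_3$ at any cube vertex, except at $xyz$ and $\bar x\bar y\bar z$ when $t$ is even. In that case $k\ge7$, so both of these vertices are modified.

At each cube vertex choose $\eta_1,\eta_2\in\{1,2\}$ with $\eta_i\equiv\psi(R_i)+\psi(R_{i+1})$. At an unmodified vertex they are not both 2. By \eqref{eqSum}, all three surpluses at a vertex are therefore positive once
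\begin{equation}\label{eqTarget}
h_1=\eta_1\qquad\text{and}\qquad h_2=\eta_2.
\end{equation}

\subsection{Choosing the Sizes}

\begin{proof}[Proof of Proposition \ref{propBox}]
Take a layout from Lemma \ref{lemLayout}, with $\rho=1/(4k)$ for the rooms $N_2,N_3$ of the extra tiles and $\rho=1/(2k)$ for all other rooms. We first decide how much to lengthen each edge and how large each room should be, and we carry out these changes at the end. Constants hidden in $O(\cdot)$ do not depend on $\Lambda$. The only edges we lengthen are ridges and the original edges of width 2, so the $d_i$ never change.

\medskip\noindent\emph{Even vertices.} Each room of a cube tile occurs at exactly one even vertex. There $e_i-|R_i|$ is fixed by the layout and is $O(\sqrt t)$. Choose $|R_1|$ within 2 of $t/2-\Lambda\sqrt t$ so that $\psi(R_1)$ has its prescribed value. Then solve \eqref{eqTarget} for $|R_2|$ and $|R_3|$. By \eqref{eqParity}, these rooms also get their prescribed values of $\psi$. All twelve rooms now have size $t/2-\Lambda\sqrt t+O(\sqrt t)$.

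\medskip\noindent\emph{Odd vertices.} Here each $h_i$ is $O(\sqrt t)$, and $h_1,h_2$ already have the right parity. Lengthening $E_i$ increases $e_i$ by the same amount. It changes no other value of $e$ at any vertex, because these values involve only the first three dodecahedron edges after a door, and strand 4 of $E_i$ is the fourth. So we can achieve \eqref{eqTarget} by lengthening $E_1,E_2,E_3$ by even amounts that are $O(\sqrt t)$.

\medskip\noindent\emph{Ridges.} Each cube tile now has $t-2\Lambda\sqrt t+O(\sqrt t)$ cells, and this number has the parity of $t$. If $\Lambda$ is a large enough constant, we can lengthen its ridge to bring it to exactly $t$. This affects no other tile and no surplus. All pairs of cube tiles now satisfy \eqref{eqRigid}.

\medskip\noindent\emph{Extra tiles.} The interface $A_1\to A_2$ ends at the switch $u$, as do the interfaces of $N$ with $A_1$ and $A_2$. Let $\delta_1,\delta_2,\delta_N$ count the cells of these three tiles in the central $2\times2$ square at $u$, so that $\delta_1+\delta_2+\delta_N=4$. Let $e_N$ count the cells of $N$ beyond that square in the direction of $N_1$. Choose $|N_1|$ so that
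\[
e_N=e_1+\delta_1-1.
\]
Then $|N_1|=t/2-\Lambda\sqrt t+O(\sqrt t)$. Set $|N_2|=\lfloor t/4\rfloor$, and choose $|N_3|=t/4+o(t)$ so that $N$ has $t$ cells. We check \eqref{eqRigid} for the three interfaces of $N$.
\begin{itemize}
\item For $A_1$, put $p_1,q_1$ at $f$. Both $w(p_1)$ and $w(q_1)$ equal $t/2+\Lambda\sqrt t+O(\sqrt t)$, so their sum exceeds $t$. At $u$ we have $w(q_s)=e_1+\delta_1>e_N=I$.
\item For $A_2$, put $p_1,q_1$ at $u$. Then $w(p_1)=e_N+\delta_N$ and $w(q_1)=t-c_1+\delta_2$. Their sum is $t+3-h_1$, which exceeds $t$ because $h_1\le2$. At $u'$ we have $w(q_s)=t/2+o(t)$, while $I=t/4+o(t)$.
\item For $A_3$, put $p_1,q_1$ at $f$. Up to $o(t)$, we have $w(p_1)=3t/4$, $w(q_1)=w(q_s)=t/2$, and $I=t/4$.
\end{itemize}

Now perform the lengthenings using Lemma \ref{lemLayout}(i). Every tile has been assigned $t$ cells and the box has $kt$, so the chosen room sizes have the correct total. They differ from the current sizes by $O(t^{2/3})$, so Lemma \ref{lemLayout}(ii) realizes them. By Lemma \ref{lemRigid}, all pairs are rigid.

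Finally, each outer strand has $O(\sqrt t)$ cells, and the piece hanging from one of its ends has $e_i=t/2-\Lambda\sqrt t+O(\sqrt t)$ cells. This gives the statement about the boundary.
\end{proof}

\section{Tilings with Any Number of Tiles}\label{secMany}

\begin{lemma}\label{lemCut}
For large $t$, a box with $kt$ cells and $k\ge14$ can be cut into two boxes with $\lfloor k/2\rfloor t$ and $\lceil k/2\rceil t$ cells, by a path joining two opposite sides.
\end{lemma}

\begin{proof}
Let the rectangle of the box have width $a$ and height $b\le a$. Take the last vertical lattice line with at most $\lfloor k/2\rfloor t$ cells to its left. Among the lines 10 to 59 units further left, choose one at distance at least 5 from the at most four steps on the top and bottom sides.

The part to the left of this line is short by $d$ cells, where $9b\le d\le61b$. In the middle half of the line, move 200 cells to the left part in each of $\lfloor d/200\rfloor$ consecutive rows, and move the remainder in the next row. The resulting cut has two steps, and both parts have the right area. Their widths are at least $(7/15-o(1))a$. Since $a\ge(1-o(1))\sqrt{14t}$, these widths exceed $\sqrt t$.
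\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(a)]
The grid is a box. If $k\ge14$, apply Lemma \ref{lemCut} repeatedly until every box has room for between 7 and 13 tiles. The adjacency graph of the boxes is planar, so it has a proper coloring with colors $1,\dots,6$. Tile each box of color $j$ by Proposition \ref{propBox} with $\Lambda=3Cj$.

We must check adjacent tiles $A,B$ from different boxes, say with $\Lambda_A>\Lambda_B$. These boxes were separated by a single cut, and each meets that cut along one side. A boundary path meets a side of its box in one stretch, because the three paths meet on different sides. Hence $A$ and $B$ touch along a single stretch of the cut.

If only one edge joins them, the pair is rigid. Otherwise the cells along this stretch form a cycle as in Lemma \ref{lemRigid}, with $I=0$. Put $p_1,q_1$ at the end leading to the larger piece of $A$. Then
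\[
w(p_1)+w(q_1)\ge t+(\Lambda_A-\Lambda_B-2C)\sqrt t>t,
\]
so the pair is rigid.

The tiling is therefore isolated. It is not the only tiling, since cutting the row-by-row and column-by-column snake paths into pieces of length $t$ gives two different ones.
\end{proof}

\section{No Locked Tilings with at Most Five Tiles}\label{secFive}

We now prove Theorem \ref{thmMain}(b). For $k\le2$ the metagraph is complete. So let $3\le k\le5$, in which case $\sqrt t\le m,n\le5\sqrt t$, and suppose that every pair in some tiling is rigid.

The idea is to count every cell twice. A cell in a thin part of a tile is charged once to the boundary on each side of it. A cell in a thick part is charged twice to one boundary. Rigidity allows a boundary to receive a charge of less than $t$, and planarity allows only $3k-6<2k$ boundaries.

Call a cell of a connected set $X$ \emph{loose} if deleting it leaves $X$ connected. We use four facts, in which every set omits at least $t-1$ cells of the grid.
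\begin{enumerate}
\item[(G1)] A nonempty set has at least three outside neighbors, unless it is a single corner cell, which has two.
\item[(G2)] If $s$ cells of a set have a neighbor outside it, then the set has $O(s^2)$ cells.

Indeed, if it contains no full row or column, it meets at most $s$ rows and $s$ columns. Otherwise $s=\Omega(\sqrt t)$.
\item[(G3)] Let $Y\subset X$ be nonempty connected sets. If some cell of $X\setminus Y$ has a neighbor outside $X$, then some loose cell of $X$ in $X\setminus Y$ does.

Choose such a cell whose deletion cuts off the fewest cells from $Y$. If it cut off any, then by (G1) one of them would have a neighbor outside $X$, and that cell would cut off fewer.
\item[(G4)] Let $X$ be connected and let $S$ be a component of $X-c$. Then $S$ contains a loose cell of $X$ with a neighbor outside $X$. If there is only one, it is a leaf of $X$.

Apply (G1) to an end block of $S+c$, rooted at $c$, and recall that the grid has no triangles.
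\end{enumerate}

\subsection{Orienting the Pairs}

An \emph{appendage of $B$ in $A$} is a component of $B-c$, for some $c\in B$, all of whose neighbors outside $B$ lie in $A$. It is \emph{trivial} if it is a single corner cell.

\begin{lemma}\label{lemOrient}
Every adjacent pair of tiles can be ordered $A\to B$ so that at most four loose cells of $B$ are adjacent to $A$, and every appendage of $B$ in $A$ is trivial.
\end{lemma}

\begin{proof}
Let $L_A$ be the set of loose cells of $A$ adjacent to $B$, and define $L_B$ likewise. If one of these is empty, say $L_B$, then $A\to B$ works by (G4). So assume that both are nonempty. Every cell of $L_A$ is adjacent to every cell of $L_B$, since otherwise the two could be exchanged. Thus both sets have at most four cells, and it suffices to show that $A$ and $B$ do not both have nontrivial appendages in each other.

Suppose that $B$ has a nontrivial appendage $S$, and let $v\in L_A$. By rigidity, no loose cell of $B+v$ other than $v$ is adjacent to $A-v$. If $v$ had a neighbor in $B\setminus S$, then (G1) and (G3), with $X=B+v$ and $Y=X\setminus S$, would produce such a cell. So all neighbors of $v$ in $B$ lie in $S$. Now (G4), applied to $S+v$ in $B+v$, shows that $v$ has exactly one neighbor in $B$.

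If both tiles have nontrivial appendages, it follows that $L_A=\{v\}$ and $L_B=\{u\}$, and that each of these cells is the only neighbor of the other in its tile. By (G4), each is also a leaf lying in an appendage. So $u$ and $v$ both have degree two in the grid. This is impossible, as two corner cells are not adjacent.
\end{proof}

Fix such an orientation for the rest of the section.

\subsection{Arcs}

Draw the grid on the sphere, and let $K$ consist of the dual edges that separate different tiles. Each face of $K$ contains exactly one tile. An \emph{arc} is a maximal path of $K$, possibly closed, whose interior vertices have degree two. A component that is a cycle counts as one arc, starting anywhere. An arc crosses a sequence of grid edges between the same two tiles. Following the faces it visits gives a walk in each of these tiles, called a \emph{side} of the arc.

\begin{lemma}\label{lemSide}
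If $A\to B$, then the $B$-side of an arc between them repeats no cell, except that it may step to a corner cell and immediately back.
\end{lemma}

\begin{proof}
Ignore such steps, and suppose that there is a shortest closed subwalk $\Gamma$, based at a cell $c$. If $\Gamma$ is an edge traversed twice, then $B$ has a nontrivial appendage in $A$. So $\Gamma$ is a cycle, with the arc running along its near side. If its far side contains no other tile, we again get a nontrivial appendage.

Thus both sides of $\Gamma$ contain whole tiles. By (G2), $\Gamma$ has $\Omega(\sqrt t)$ cells adjacent to $A$. The arc visits the outer face at most once. Using Lemma \ref{lemOrient}, we can therefore find a long stretch of $\Gamma$ that avoids $c$ and the corners of the grid, has only unit squares on its near side, and contains no loose cell adjacent to $A$.

A cell where $\Gamma$ turns away from the near side is loose and adjacent to $A$. So is one of any two consecutive cells where $\Gamma$ goes straight: either one of them has no far-side neighbor in $B$, or their far-side neighbors are adjacent. Along our stretch, then, $\Gamma$ always turns the same way and never goes more than two steps without turning. A self-avoiding path of this kind has bounded length, a contradiction.
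\end{proof}

Call a tile \emph{simple} if it borders only one component of $K$. We choose a component $K_0$, and let $\mathcal S$ be the set of simple tiles bordering it, so that
\begin{equation}\label{eqArcs}
K_0\text{ has at most }2|\mathcal S|-1\text{ arcs.}
\end{equation}
By Euler's formula, a component with $j\ge3$ faces has at most $3j-6$ arcs. If $K$ is connected, take $K_0=K$ and use $3k-6\le2k-1$. Otherwise the components and the non-simple tiles form a tree, and at least two components are leaves of it. Since there are at most four simple tiles, one of these leaves borders at most two. It has one arc if it borders one simple tile, and at most three arcs if it borders two.

\emph{Mark} the first five and last five grid edges crossed by each arc of $K_0$, and call their endpoints \emph{terminals}. An arc is \emph{long} if it crosses an unmarked edge.

For $A\in\mathcal S$, consider the closed walk around the face of $A$ that contains $K_0$. The marked edges divide this walk into \emph{gaps}. Each long arc bordering $A$ gives one \emph{long gap}, which passes its unmarked edges. Every other gap is \emph{short}: it follows one face of the grid, so it has $O(\sqrt t)$ cells. Planarity gives the following.
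\begin{quote}
$(*)$ If a connected subset of $A$ contains all terminals of $A$, then any connected subset of $A$ disjoint from it meets at most one gap.
\end{quote}

\subsection{Counting}

Let $A\in\mathcal S$. Starting from $A$, repeatedly delete a loose non-terminal cell that is adjacent either to a cell already deleted or to a tile $B$ with $A\to B$. Let $W$ be the connected set that remains when no more deletions are possible.

Each component of the deleted set meets the long gap of an arc $\gamma$ oriented away from $A$. By $(*)$ it meets no other gap, and we assign it to $\gamma$. In particular, all short gaps lie in $W$. Let $z_\gamma(A)$ be the number of cells assigned to $\gamma$, which is zero if $\gamma$ is oriented toward $A$.

Extend a spanning tree of $W$ to a spanning tree $T_A$ of $A$ by joining each deleted cell to a neighbor that was still present when it was deleted. Let $\ell_\gamma(A)$ be the number of edges on the path in $T_A$ between the two ends of the $A$-side of $\gamma$. For tiles outside $\mathcal S$, set $z_\gamma=\ell_\gamma=0$.

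\begin{lemma}\label{lemLower}
For $A\in\mathcal S$, we have $\sum_\gamma\bigl(\ell_\gamma(A)+2z_\gamma(A)\bigr)\ge2t-O(\sqrt t)$, where the sum is over the long arcs bordering $A$.
\end{lemma}

\begin{proof}
Call a loose cell of $W$ \emph{special} if it has a neighbor outside $W$. A special cell that is not a terminal touches no deleted cell, so it is loose in $A$. It is also adjacent to a tile $B$ with $B\to A$. By Lemma \ref{lemOrient}, there are $O(1)$ special cells.

Every end block of $W$ contains a special cell, so the block tree of $W$ has $O(1)$ leaves. By (G1), a block with no special cell and at most two cut cells is a single edge. There are $O(1)$ other blocks. Each has $O(1)$ cells with a neighbor outside it, and so has size $O(1)$ by (G2). Hence $W$ has $|W|-O(1)$ bridges.

Suppose that one side $S$ of a bridge contains no terminal. By (G4) it contains a special cell $v$. By $(*)$, the union of $S$ with the deleted components adjacent to it meets at most one gap. If there were such a component, this gap would belong to an arc oriented away from $A$, and $v$ could still be deleted. So there is none, and $S$ is an appendage of $A$ in a tile $B$. Since $v$ was not deleted, $B\to A$, and $S$ is a corner cell. Thus all but four bridges have terminals on both sides.

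Discard those four and the $O(\sqrt t)$ bridges that lie on short gaps. As we go around the cyclic sequence of marked edges, the terminals switch sides of any remaining bridge at least twice, and they switch only across long gaps. So the bridge is counted in $\ell_\gamma(A)$ for at least two arcs $\gamma$. The lemma follows because $|W|+\sum_\gamma z_\gamma(A)=t$.
\end{proof}

\begin{lemma}\label{lemUpper}
If $\gamma$ is a long arc between tiles $A\to B$, then
\[
\ell_\gamma(A)+\ell_\gamma(B)+2z_\gamma(A)\le t-1.
\]
\end{lemma}

\begin{proof}
This is clear if $A\notin\mathcal S$, so assume that $A\in\mathcal S$ and write $z=z_\gamma(A)$. Let $\alpha\beta$ and $\alpha'\beta'$ be the first and last edges crossed by $\gamma$, with $\alpha,\alpha'\in A$. By Lemma \ref{lemSide}, $\beta\ne\beta'$.

Let $B_1$ be the complement in $B$ of the component of $B-\beta'$ containing $\beta$. Define $B_2$ in the same way with $\beta$ and $\beta'$ interchanged. These sets are disjoint and connected, and each has a connected complement in $B$. By Lemma \ref{lemSide}, no unmarked edge of $\gamma$ ends in $B_1\cup B_2$.

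Cutting an edge counted by $\ell_\gamma(A)$ splits off a subtree $Y\ni\alpha$ of $T_A$. Cutting an edge counted by $\ell_\gamma(B)$ splits off a subtree $X\ni\beta'$ of $T_B$. The sets $Y$ are nested, as are the sets $X$, and $|B_1|\le|X|\le t-|B_2|$. Both $(B\setminus X)\cup Y$ and $(A\setminus Y)\cup X$ are connected, so rigidity gives $|X|\ne|Y|$. Let $y$ of the sets $Y$ have size less than $|B_1|$, and let $y'$ have size greater than $t-|B_2|$. Counting the sizes in between gives
\begin{equation}\label{eqMiddle}
\ell_\gamma(A)-y-y'+\ell_\gamma(B)\le t-|B_1|-|B_2|+1.
\end{equation}

Take the largest $Y$ with $|Y|<|B_1|$, or the empty set if $y=0$. It contains at least $y$ cells of $W$. Add to it the missing cells assigned to $\gamma$, one at a time, in the order in which they were deleted. Let $Y'$ be the set at any stage. Each step removes a leaf from the complementary subtree of $T_A$, so $A\setminus Y'$ is connected and contains $\alpha'$. Each added cell is adjacent to an earlier one or to $B\setminus B_1$, so $(B\setminus B_1)\cup Y'$ is connected.

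If $|Y'|$ ever equaled $|B_1|$, we could exchange $Y'$ with $B_1$. So it never does, and $y+z\le|B_1|-1$. The same argument at the other end gives $y'+z\le|B_2|-1$. Adding these two inequalities to \eqref{eqMiddle} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(b)]
Sum Lemma \ref{lemLower} over $\mathcal S$, and apply Lemma \ref{lemUpper} and \eqref{eqArcs}. This gives $2|\mathcal S|t-O(\sqrt t)\le(2|\mathcal S|-1)t$, which is false for large $t$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Do locked tilings with six tiles exist for large even $t$? This is the one case that Theorem \ref{thmMain} leaves undecided, and our track cannot settle it. For even $t$, \eqref{eqParity} shows that the two surpluses of an interface have opposite parity. The nine interfaces that avoid the outer face then need a total surplus of 27, and the other three need 1 each at their inner ends. The seven unmodified vertices supply only 28. We suspect that no such tilings exist, but have no proof.
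\item Does Conjecture \ref{cnjK} hold for $3\le k\le6$? For $k\le5$ we have excluded isolated vertices, but not larger components.
\item We made no attempt to optimize $t_0$. Is 7 the largest tile size with no locked tiling of any rectangular grid?
\item Can large tiles be locked on a finite grid when three tiles may be recombined at once?
\end{enumerate}

\end{document}
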